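\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sn}{\mathfrak{S}_n}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{nota}[defi]{Notation}
\newtheorem{noth}[defi]{}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{thm}[defi]{Theorem}

\begin{document}

\begin{center}
{\bf\Large On Integral Forms of Hook Specht Modules:\\ A Proof by Linear Algebra}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Danz and Hofmann have counted the $\ZZ_p$-forms of the Specht module labelled by
$(n-k,1^k)$ for all odd primes $p$, and for $p=2$ when $k\in\{2,n-3\}$ and $4\nmid n$.
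We give a short proof of their theorem, with explicit representatives. It uses neither
modular representation theory nor the classification for $k=1$ due to Craig and Plesken.
The method also confirms the formula conjectured by Danz and Hofmann for $p=2$,
$k\in\{2,n-3\}$ and $4\mid n$.

\smallskip\noindent
{\bf Keywords:} integral form, symmetric group, Specht module, hook partition,
exterior power, dual lattice

\smallskip\noindent
{\bf MR Subject Classification:} 20C10, 20C11, 20C30
\end{abstract}

\section{Introduction}\label{sec intro}

Let $G$ be a finite group, and let $W$ be a finite-dimensional representation of $G$ over
the field of fractions $K$ of a principal ideal domain $R$. An {\sl $R$-form} of $W$ is an
$RG$-module $L$, free of finite rank over $R$, with $K\otimes_RL\cong W$. For $R=\ZZ$ and
$R=\ZZ_p$, the Jordan--Zassenhaus Theorem says that the $R$-forms of $W$ fall into finitely
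many isomorphism classes, and one would like to list them.

For the symmetric group $\Sn$ and the Specht module $S_\QQ^{(n-1,1)}$, this was done by
Craig~\cite{Craig} and Plesken~\cite{Plesken74,Plesken77}: the classes correspond to the
divisors of $n$. Danz and Hofmann~\cite{DH} went on to the other hook partitions. The purpose
of this article is to give a simpler proof of their main theorem, which we now recall.
We write $\nu_p$ for the $p$-adic valuation.

\begin{thm}[{\cite[Theorem 1.1]{DH}}]\label{thm main}
For $n\geq 3$, $1\leq k\leq n-2$ and a prime $p$, denote by $h_p(k)$ the number of
$\ZZ_p$-forms of $S^{(n-k,1^k)}_{\QQ_p}$ up to isomorphism.

\smallskip
{\rm (a)}\, For $p\geq 3$, one has $h_p(k)=\nu_p(n)+1$.

\smallskip
{\rm (b)}\, For $n\geq 5$ and $k\in\{2,n-3\}$, one has $h_2(k)=3$ if $n$ is odd, and
$h_2(k)=4$ if $n\equiv 2\pmod 4$.
\end{thm}

As pointed out in \cite{DH}, part (a) is implicit in Plesken's work on $p$-adic group rings
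\cite[Theorem (VI.2)]{Plesken83}. The proof of (a) in \cite{DH} starts from the theorem of
Craig and Plesken and from the submodule structure of hook Specht modules in characteristic
$p$, and then follows maximal sublattices through exterior powers. The proof of (b) starts
from the submodule lattice of a Young module, determined by M\"uller and Orlob~\cite{MO}. It
computes the Loewy series of every form modulo $2$, according to the residue of $n$
modulo $4$, and also uses Wildon's embedding of dual Specht lattices.

None of these ingredients is needed here. For odd $p$, a single commutator identity shows
that every form is spanned by multiples of the vectors of one fixed basis, and (a) can be read
off. For $p=2$, an operator of rank one places a unique multiple of every form between a fixed
lattice $N$ and its dual. Two short lemmas then show that the forms in this interval are the
members of an evident chain.

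Several of the ideas have earlier sources. That $1-(i,j)$ acts on exterior powers as a
derivation is known from work of Marin~\cite[Lemme 12]{Marin} and of Burman and
Zvonkine~\cite{BZ}; see also \cite{Burman}. We apply this fact over $\ZZ_p$. Splitting
lattices by idempotents is the basic device in the theory of graduated orders
\cite{Plesken83}, and explicit diagonalizations of Gram matrices of hook Specht lattices, of
which we use the simplest case, appear in \cite{KN}. The rank-one argument is modelled on
James's Submodule Theorem \cite[Section 4]{James}. The $2$-adic representatives themselves are,
up to isomorphism, those of \cite[Section 7]{DH}, where $N$ is called $S_1$ and where their
behaviour under duality is noted as a consequence of the classification.

The global results of Danz and Hofmann follow as well.

\begin{cor}[{\cite[Corollary 1.2, Theorem 1.3]{DH}}]\label{cor global}
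Let $n\geq 5$ and $k\in\{2,n-3\}$, and let $\tau(n)$ be the number of positive divisors of
$n$. Up to isomorphism, $S_\QQ^{(n-k,1^k)}$ has $3\tau(n)$ forms over $\ZZ$ if $n$ is odd, and
$2\tau(n)$ if $n\equiv 2\pmod 4$. Representatives are given by \eqref{eqn global} below for
$k=2$, and by their sign twists for $k=n-3$.
\end{cor}

The paper is arranged as follows. Section~\ref{sec prelim} fixes notation.
Sections~\ref{sec odd} and~\ref{sec two}, which are independent of each other, treat $p\geq 3$
and $p=2$. In Section~\ref{sec proofs} we deduce Theorem~\ref{thm main} and
Corollary~\ref{cor global}. The appendix is not needed for these results. There we show that
$h_2(2)=h_2(n-3)=3\nu_2(n)+1$ for all even $n\geq 6$, which proves part (a) of the conjecture
closing \cite[Section 7]{DH}. The case $p=2$, $3\leq k\leq n-4$ is not considered.

\section{Preliminaries on Specht modules and lattices}\label{sec prelim}

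\begin{nota}
Let $R:=\ZZ_p$ and $K:=\QQ_p$. The group $\Sn$ permutes the standard basis $e_1,\ldots,e_n$ of
$K^n$ and preserves the standard scalar product $x\cdot y$. For $1\leq k\leq n-2$, we set
\[
u:=e_1+\cdots+e_n,\qquad V:=\{x\in K^n:u\cdot x=0\},\qquad A:=V\cap R^n,\qquad
W:={\textstyle\bigwedge^k}V.
\]
A {\sl lattice} in $W$ is the $R$-span of a $K$-basis of $W$. It is {\sl invariant} if it is
stable under $\Sn$.
\end{nota}

\begin{noth}\label{noth Specht}{\bf Specht modules.}\,
We use three classical facts about Specht modules in characteristic $0$. They are absolutely
simple \cite[Theorem 4.12]{James}; conjugating the partition amounts to tensoring with $\sgn$
\cite[Theorem 6.7]{James}; and $S_K^{(n-k,1^k)}\cong W$ \cite[Proposition 2.3]{MZ}.

Thus the $R$-forms of $S_K^{(n-k,1^k)}$ are, up to isomorphism, the invariant lattices in $W$.
An isomorphism between two of them extends to an automorphism of $W$, which is a scalar.
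So $h_p(k)$ is the number of invariant lattices in $W$ up to scaling by $K^\times$.
\end{noth}

\section{The case $p\geq 3$}\label{sec odd}

In this section $p$ is odd. For $x,y\in V$, let $E(x,y)$ be the derivation of the exterior
algebra of $V$ that extends the map $v\mapsto(y\cdot v)x$, that is,
\[
E(x,y)(v_1\wedge\cdots\wedge v_k)=\sum_{r=1}^k(y\cdot v_r)\;
v_1\wedge\cdots\wedge v_{r-1}\wedge x\wedge v_{r+1}\wedge\cdots\wedge v_k\,.
\]
It depends bilinearly on $x$ and $y$.

\begin{lemma}\label{lemma derivations}
A lattice in $W$ is invariant if and only if it is stable under $E(x,y)$ for all $x,y\in A$.
\end{lemma}

\begin{proof}
The transposition $(i,j)$ acts on $V$ by $v\mapsto v-(\alpha\cdot v)\alpha$, where
$\alpha=e_i-e_j$. Since $\alpha\wedge\alpha=0$, it acts on $W$ as $1-E(\alpha,\alpha)$. So
invariance means stability under all $E(e_i-e_j,e_i-e_j)$, and the stated condition is
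sufficient.

Conversely, let $\alpha\neq\beta$ belong to the basis $\{e_i-e_n:i<n\}$ of $A$. Then
$\alpha\cdot\beta=1$, whence
\[
[E(\alpha,\alpha),E(\beta,\beta)]=E(\alpha,\beta)-E(\beta,\alpha)\,;
\]
indeed, both sides are derivations, and they agree on $V$. By bilinearity,
\[
2E(\alpha,\beta)=[E(\alpha,\alpha),E(\beta,\beta)]
+E(\alpha,\alpha)+E(\beta,\beta)-E(\alpha-\beta,\alpha-\beta)\,.
\]
Each term on the right preserves every invariant lattice, and $2\in R^\times$. The claim
follows, again by bilinearity.
\end{proof}

\begin{nota}\label{nota bases}
Consider the following elements of $A$:
\[
x_0:=u-ne_n,\quad y_0:=ne_{n-1}-u,\qquad
x_i:=e_i-e_n,\quad y_i:=e_i-e_{n-1}\quad(1\leq i\leq n-2).
\]
Since $x_0-\sum_{i\geq1}x_i=e_{n-1}-e_n=y_0+\sum_{i\geq1}y_i$, both $x_0,\ldots,x_{n-2}$ and
$y_0,\ldots,y_{n-2}$ are $R$-bases of $A$. The matrix $(x_i\cdot y_j)$ is
$\operatorname{diag}(n,1,\ldots,1)$.

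For $I=\{i_1<\cdots<i_k\}\subseteq\{0,\ldots,n-2\}$, put
$x_I:=x_{i_1}\wedge\cdots\wedge x_{i_k}$. These vectors form a basis of $W$. For $a\in\ZZ$, let
\[
L_a:=\bigoplus_{0\in I}Rx_I\;\oplus\;\bigoplus_{0\notin I}p^aRx_I\,.
\]
Both sums are non-empty, as $1\leq k\leq n-2$. Hence no two of the $L_a$ are proportional.
\end{nota}

\begin{thm}\label{thm odd}
For odd $p$, every invariant lattice in $W$ is proportional to exactly one of
$L_0,\ldots,L_{\nu_p(n)}$, and these lattices are invariant.
\end{thm}

\begin{proof}
By Lemma~\ref{lemma derivations}, invariance means stability under all $E_{ij}:=E(x_i,y_j)$.
The operator $E_{ij}$ annihilates $x_I$ if $j\notin I$. If $j\in I$, it replaces the factor
$x_j$ by $x_i$ when $j\geq 1$, and by $nx_i$ when $j=0$.

Let $L$ be invariant. A $k$-element set $I$ is determined by its non-zero elements. So the
projection onto $Kx_I$ along the other basis vectors is
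\[
\prod_{i\geq 1,\ i\in I}E_{ii}\prod_{i\geq 1,\ i\notin I}(1-E_{ii})\,.
\]
It preserves $L$, and therefore $L=\bigoplus_Ip^{a_I}Rx_I$ for some integers $a_I$. Stability
under $E_{ij}$ and $E_{ji}$, for $i,j\geq 1$, shows that $a_I$ does not change when one non-zero
index is exchanged for another. Thus $a_I$ depends only on whether $0\in I$, and $L$ is
proportional to some $L_a$.

Every $L_a$ is stable under $E_{00}$ and under the $E_{ij}$ with $i,j\geq 1$. For $j\geq 1$, it
is stable under $E_{0j}$ if and only if $a\geq 0$, and under $E_{j0}$ if and only if
$a\leq\nu_p(n)$.
\end{proof}

\section{The case $p=2$}\label{sec two}

In this section $p=2$, $k=2$ and $n\geq 5$. Congruences without a stated modulus are taken
modulo $R=\ZZ_2$.

\begin{noth}\label{noth triangles}{\bf Triangles and dual lattices.}\,
(a)\, We view $w=\sum_{i<j}w_{ij}\,e_i\wedge e_j\in\bigwedge^2K^n$ as a skew-symmetric matrix
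$(w_{ij})$, and use the $\Sn$-invariant form $\langle w,w'\rangle:=\sum_{i<j}w_{ij}w'_{ij}$.
For distinct $i,j,l$, we call
\[
t_{ijl}:=e_i\wedge e_j+e_j\wedge e_l+e_l\wedge e_i=(e_i-e_l)\wedge(e_j-e_l)\in W
\]
a {\sl triangle}. The $t_{ijn}$ with $i<j<n$ form a basis of $W$, in which $w\in W$ has
coordinates $w_{ij}$. The rows of a triangle sum to zero, hence so do the rows of every
$w\in W$. As $\langle w,t_{ijl}\rangle=w_{ij}+w_{jl}+w_{li}$, we get, for $w\in W$ and $i\neq j$,
\begin{equation}\label{eqn sums}
\sum_{l\neq i,j}(w_{jl}+w_{li})=2w_{ij}\qquad\text{and}\qquad
\sum_{l\neq i,j}\langle w,t_{ijl}\rangle=nw_{ij}\,.
\end{equation}

(b)\, Consider the invariant lattices
\[
M:=\{w\in W:\text{ all }w_{ij}\in R\},\qquad
N:=\{w\in M:{\textstyle\sum_{i<j}}w_{ij}\in 2R\}.
\]
The triangles span $M$. The index of $N$ in $M$ is $2$, and every triangle lies in
$M\smallsetminus N$.

\smallskip
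(c)\, The form is non-degenerate on $W$, because the Gram matrix of the basis in (a) is
rational and positive definite. So $L\mapsto L^\#:=\{w\in W:\langle w,L\rangle\subseteq R\}$ is
an involution on the set of invariant lattices that reverses inclusions and preserves indices.
We obtain a chain
\[
N\subset M\subseteq M^\#\subset N^\#,\qquad [M:N]=[N^\#:M^\#]=2\,.
\]
Let $\mathcal L$ be the set of all invariant lattices $L$ with $N\subseteq L\subseteq N^\#$.
It is closed under $L\mapsto L^\#$.
\end{noth}

\begin{prop}\label{prop interval}
Every invariant lattice in $W$ is proportional to exactly one member of $\mathcal L$.
\end{prop}

\begin{proof}
Let $q:=t_{124}-t_{123}=(e_1-e_2)\wedge(e_3-e_4)\in N$. We first show that $q$ generates $N$ as
an $R\Sn$-module. Since $t_{ijl}=t_{jli}$, the class of a triangle modulo $R\Sn q$ is unchanged
when any one of its indices is replaced by an unused one. Such steps connect all ordered
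triples. So all triangles have the same class, including $t_{123}$ and $t_{213}=-t_{123}$.
Hence $R\Sn q$ has index at most $2$ in $M$, and equals $N$.

Next, for all $w\in\bigwedge^2K^n$, we have
\begin{equation}\label{eqn rank one}
\bigl(1-(1,2)\bigr)\bigl(1-(3,4)\bigr)w=\langle w,q\rangle\,q\,.
\end{equation}
Indeed, for $w=e_i\wedge e_j$ with $i<j$, both sides equal $(-1)^{i+j}q$ if $i\in\{1,2\}$ and
$j\in\{3,4\}$, and both vanish otherwise.

Every invariant lattice has exactly one multiple $L$ with $\langle L,q\rangle=R$. It remains to
see that this condition is equivalent to $L\in\mathcal L$. If it holds, then $q\in L^\#$, and
$q\in L$ by \eqref{eqn rank one}. So $N$ lies in both $L$ and $L^\#$, that is,
$L\in\mathcal L$. Conversely, if $L\in\mathcal L$, then $\langle L,q\rangle$ is an ideal of $R$
containing $\langle t_{135}-t_{125},q\rangle=1$.
\end{proof}

\begin{lemma}\label{lemma middle}
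If $n$ is odd, then $M=M^\#$. If $n\equiv 2\pmod 4$, then no invariant lattice lies strictly
between $M$ and $M^\#$.
\end{lemma}

\begin{proof}
By \eqref{eqn sums}, $nM^\#\subseteq M$. This settles the odd case.

Let $n\equiv 2\pmod 4$ and $w\in M^\#$. Then all entries of $w$ lie in $\frac12R$, and
$w_{ij}\equiv w_{in}-w_{jn}$. Put $X:=\{i:w_{in}\equiv\frac12\}$. Then $w_{ij}\equiv\frac12$ if
exactly one of $i,j$ lies in $X$, and $w_{ij}\equiv 0$ otherwise; this property determines $X$
up to complementation. Moreover, $|X|$ is even, since the last row of $w$ sums to zero.

Thus $w\mapsto X$ embeds $M^\#/M$ into the $\Sn$-module $D$ of even subsets of $\{1,\ldots,n\}$
modulo complementation, with symmetric difference as addition. But $D$ is simple: if $i\in X$
and $j\notin X$, then $X+(i,j)X=\{i,j\}$, and the translates of this set span $D$.
\end{proof}

\begin{lemma}\label{lemma top}
Let $L\in\mathcal L$ with $L\not\subseteq M^\#$. Then $M\subseteq L\cap M^\#$, and the inclusion
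is strict if $n$ is even.
\end{lemma}

\begin{proof}
Take $w\in L\smallsetminus M^\#$. Pairing with $w$ induces the non-zero homomorphism
$M/N\to K/R$, so
\begin{equation}\label{eqn half}
\langle w,t\rangle\equiv\tfrac12\quad\text{for every triangle }t.
\end{equation}
This remains true when $w$ is replaced by $w+(1,2,3)w+(1,3,2)w$. We may therefore assume that
$w_{12}=w_{23}=w_{31}$. Then $3w_{12}\equiv\frac12$, and so $w_{12}\equiv\frac12$. Comparing
entries and using \eqref{eqn sums}, we find
\[
w-(1,2)w=\sum_{l\geq 3}(w_{2l}+w_{l1})\,t_{12l}\,.
\]
The coefficients $w_{2l}+w_{l1}=\langle w,t_{12l}\rangle-w_{12}$ lie in $R$, and their sum
$2w_{12}$ is odd. So this element of $L$ lies in $M\smallsetminus N$, which gives $M\subseteq L$.

Now let $n$ be even. The $n-1$ entries $w_{12},\ldots,w_{1n}$ sum to zero, so
$w_{1j}\not\equiv\frac12$ for some $j\geq 3$. Then $w-(2,j)w$ has the entry
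$w_{12}-w_{1j}\notin R$, and is not in $M$. It lies in $L\cap M^\#$, by \eqref{eqn half}.
\end{proof}

\begin{thm}\label{thm two}
If $4\nmid n$, then $\mathcal L=\{N,M,M^\#,N^\#\}$. This set has three elements if $n$ is odd,
and four if $n\equiv 2\pmod 4$.
\end{thm}

\begin{proof}
Let $L\in\mathcal L$. If $L\not\subseteq M^\#$, then Lemmas~\ref{lemma middle}
and~\ref{lemma top} give $L\cap M^\#=M^\#$, so $L=N^\#$. If $M\not\subseteq L$, then the same
argument applies to $L^\#$, so $L=N$. Otherwise $M\subseteq L\subseteq M^\#$, and
$L\in\{M,M^\#\}$ by Lemma~\ref{lemma middle}.

For odd $n$ we have $M=M^\#$. For even $n$, Lemma~\ref{lemma top} with $L=N^\#$ shows that
$M\neq M^\#$.
\end{proof}

\section{Proofs of the main results}\label{sec proofs}

The partitions $(n-2,1^2)$ and $(3,1^{n-3})$ are conjugate. So tensoring with $\sgn$ matches the
forms for $k=2$ with those for $k=n-3$, over $\ZZ_p$ and over $\ZZ$. Of these two values we need
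only consider $k=2$.

\begin{proof}[Proof of Theorem~\ref{thm main}]
In view of \ref{noth Specht}, part (a) is Theorem~\ref{thm odd}, and part (b) is
Proposition~\ref{prop interval} combined with Theorem~\ref{thm two}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor global}]
A full $\ZZ$-lattice in a rational vector space is determined by its $p$-adic completions.
These may be prescribed freely, provided that almost all of them agree with the completions of
one fixed lattice \cite[Chapter V, \S2]{Weil}. In particular, a lattice is invariant if and only
if all its completions are.

A rational scalar can have any prescribed valuations, almost all zero. Hence every invariant
$\ZZ$-lattice in $S_\QQ^{(n-2,1^2)}$ has exactly one multiple whose completions all occur in the
lists of Theorems~\ref{thm odd} and~\ref{thm two}. With the vectors $x_i\in\ZZ^n$ of
\ref{nota bases}, the resulting representatives are
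\begin{equation}\label{eqn global}
L\cap\Bigl(\;\bigoplus_{1\leq i\leq n-2}\ZZ[\tfrac12]\,x_0\wedge x_i\;\oplus
\bigoplus_{1\leq i<j\leq n-2}d\,\ZZ[\tfrac12]\,x_i\wedge x_j\Bigr),
\end{equation}
where $L\in\{N,M,M^\#,N^\#\}$ and $d$ is an odd positive divisor of $n$. Their number is
$3\tau(n)$ for odd $n$, and $4\cdot\tau(n)/2$ for $n\equiv 2\pmod 4$.
\end{proof}

\appendix

\section{The case $n\equiv 0\pmod 4$}

We keep the notation of Section~\ref{sec two}, let $n\geq 6$ be any even number, and put
$\nu:=\nu_2(n)$. Proposition~\ref{prop interval} and Lemma~\ref{lemma top} still apply, so only
Lemma~\ref{lemma middle} needs a substitute. Let $P:=R^n/(nR^n+Ru)$, and let $s:P\to R/nR$ be
the sum of the coordinates.

\begin{lemma}\label{lemma embed}
There is an $R\Sn$-isomorphism $N^\#/M\to\{f\in P:2s(f)=0\}$ that maps $M^\#/M$ onto $\ker(s)$.
\end{lemma}

\begin{proof}
For $w\in N^\#$, there is a unique $c\in\{0,\frac12\}$ with $\langle w,t\rangle\equiv c$ for all
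triangles $t$, and $c=0$ precisely when $w\in M^\#$. By \eqref{eqn sums},
$nw_{ij}\equiv(n-2)c\equiv 0$. Setting $f_n:=0$ and $f_i:=n(w_{in}-c)\in R$ for $i<n$, we get
\begin{equation}\label{eqn potential}
w_{ij}\equiv c+(f_i-f_j)/n\qquad\text{for all }i\neq j.
\end{equation}
These congruences determine $f$ as an element of $P$, so $w\mapsto f$ is an
$R\Sn$-homomorphism. Summing over $j\neq i$ gives $s(f)/n\equiv c$. Hence $2s(f)=0$, and
$s(f)=0$ precisely when $w\in M^\#$. By \eqref{eqn potential}, the kernel is therefore $M$.

Conversely, let $f\in R^n$ satisfy $s(f)/n\equiv c\in\{0,\frac12\}$. Choose $w\in W$ such that
\eqref{eqn potential} holds for $i<j<n$. Modulo $R$, both sides of \eqref{eqn potential} are
skew-symmetric and have row sums zero, so it holds for all $i\neq j$. Then
$\langle w,t\rangle\equiv c$ for all triangles $t$. Since $N$ is spanned by differences of
triangles, $w$ lies in $N^\#$, and it maps to $f$.
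\end{proof}

The next lemma is in essence the classification of Craig and Plesken at the prime $2$.

\begin{lemma}\label{lemma P}
The $R\Sn$-submodules of $P$ are the pairwise distinct modules
\[
U(a,b):=\{f\in 2^aP:s(f)\in 2^bR/nR\},\qquad 0\leq a\leq b\leq\nu,
\]
and $s(U(a,b))=2^bR/nR$.
\end{lemma}

\begin{proof}
We have $U(\nu,\nu)=0$. Let $U$ be a non-zero submodule, and let $a<\nu$ be maximal with
$U\subseteq 2^aP$. Then $\nu_2(f_i-f_j)=a$ for some $f\in U$ and some $i,j$. As
$f-(i,j)f=(f_i-f_j)(e_i-e_j)$, the module $U$ contains the image of $2^aA$ in $P$. Modulo this
image, every element of $2^aP$ is a multiple of $e_1$, and $s$ is injective on the multiples of
$e_1$. So the image equals $2^aP\cap\ker(s)$. It follows that $U=U(a,b)$, where
$s(U)=2^bR/nR$ and $a\leq b\leq\nu$.

Finally, $U(a,b)$ contains $2^a(e_1-e_2)$ and $2^be_1$. So $a$ and $b$ are recovered from
$U(a,b)$ in the way just described.
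\end{proof}

\begin{thm}
For every even $n\geq 6$ and $k\in\{2,n-3\}$, one has $h_2(k)=3\nu_2(n)+1$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop interval}, we have to count the lattices $L\in\mathcal L$. We use
Lemmas~\ref{lemma embed} and~\ref{lemma P}. The lattices with $M\subseteq L\subseteq M^\#$
correspond to the $\nu+1$ modules $U(a,\nu)$. Those with $L\not\subseteq M^\#$ contain $M$, by
Lemma~\ref{lemma top}, and so correspond to the $\nu$ modules $U(a,\nu-1)$. The remaining ones
are those with $M\not\subseteq L$. They are the duals of the lattices of the second kind, so
there are $\nu$ of them as well.
\end{proof}

\end{document}
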